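# A one-page proof of the large deviation rate for the greedy independent set in G(n, c/n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolesnik determined in closed form the exponential rate of both tails of the size of the greedy independent set in $G(n,c/n)$. We give a short, self-contained proof. Each tail event is a tail event for one sum of independent geometric random variables. Dividing all their failure probabilities by the same constant $a$ gives the rate, and this constant is the parameter in Kolesnik's formula. The only tools are Riemann sums and Chebyshev's inequality. In a separate section we recover the optimal trajectory from the same change of measure.

## 1. Introduction

Fix $c>0$. The greedy algorithm on $G(n,c/n)$ starts with the set of available vertices $A_0=[n]$. At step $j\ge1$ it selects a random vertex of $A_{j-1}$, and deletes that vertex and its neighbours to obtain $A_j$. The selected vertices form an independent set of size $S_g=\min\{j:A_j=\emptyset\}$. We put $A_j=\emptyset$ for $j>S_g$.

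The typical value of $S_g/n$ is $s_c=\frac1c\log(1+c)$. Write $P_s=\mathbf P(S_g\le sn)$ if $s<s_c$, and $P_s=\mathbf P(S_g\ge sn)$ if $s>s_c$.

**Theorem 1** (Kolesnik [6, Theorem 1]). *Let $s\in(0,1)$ with $s\ne s_c$, and let $s_n\to s$. There is a unique positive $a=a_s\neq1$ such that*
$$
s=\frac1c\log\frac{b-1}{a-1},\qquad\text{where } b=ae^{c(1-1/a)}. \tag{1}
$$
*With $b_s$ the corresponding value of $b$,*
$$
\lim_{n\to\infty}\frac1n\log P_{s_n}=\log a_s+\frac1c\int_{a_s}^{b_s}\frac{\log u}{1-u}\,du. \tag{2}
$$

The condition $0<s<1$ is implicit in [6], since (1) has no solution otherwise.

### Previous proofs

- Pittel [7] proved exponential tail bounds by martingale arguments. As explained in [6], they give the upper bound in (2).
- Bermolen, Goicoechea, Jonckheere and Mordecki [1] proved a large deviation principle for the whole path $(|A_j|)_j$. They use the Feng–Kurtz theory of nonlinear semigroups and viscosity solutions. They then obtain the tail rates, in a less explicit form, by solving Hamilton's equations.
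- Kolesnik [6] found the closed form (2), with the simplest previous proof that I know of. He takes a union bound over coarse-grained trajectories and estimates their transition probabilities. He then applies Guseinov's discrete Euler–Lagrange theorem and convergence results for Euler's method, solves the limiting differential equation, and optimizes over the terminal time. The lower bound needs a second set of transition estimates.

### What is new

The contribution is the proof in Section 2. It involves no trajectories, variational problem or differential equation, and it quotes no large deviation theorem. Both bounds, for both tails, follow from one exact identity, equation (4).

The two ingredients are classical, and both are proved below. The description of the algorithm by geometric waiting times goes back to Grimmett and McDiarmid [5]; see also Filmus [4], who uses it for $G(n,1/2)$. Exponential tilting is Cramér's method [2], [3, §2.2]. I have not found them combined to prove Theorem 1.

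The authors of [1] remark that a direct change of measure is hard to find, because the transitions of their chain depend on its state. That dependence disappears if one records the labels of the selected vertices instead of the number of available ones.

Section 3 is not needed for Theorem 1. It proves the companion result on the optimal trajectory [6, Theorem 2], and shows that the conditioned process concentrates around that trajectory. We do not reprove the full path-space principle of [1].

## 2. Proof of Theorem 1

Throughout, $n$ is large and $q=1-c/n$.

### Step 1. A sum of independent geometric variables

Before step $j$, no pair inside $A_{j-1}$ has been examined. So the law of the sequence $(|A_j|)_j$ does not depend on which available vertex is selected, and we may always select the smallest. Equivalently, we scan the vertices $1,2,\dots$ in order, and accept each one that has no previously accepted neighbour.

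Continue this scan past $n$, in the random graph on $\{1,2,\dots\}$ with the same edge probability $c/n$. Let $T_j$ be the $j$th accepted vertex, with $T_0=0$. Then $S_g\ge j$ if and only if $T_j\le n$.

When $j$ vertices have been accepted, the next vertex is accepted with probability $q^j$, whatever else has happened. Hence the gaps $G_j=T_{j+1}-T_j$ are independent, with
$$
\mathbf P(G_j=g)=q^j(1-q^j)^{g-1},\qquad g\ge1 .
$$
(Here $0^0=1$, so $G_0=1$.)

Put $k=\lceil s_nn\rceil$ if $s>s_c$, and $k=\lfloor s_nn\rfloor+1$ if $s<s_c$. Let $T=T_k=G_0+\dots+G_{k-1}$. Then $k/n\to s$ and $P_{s_n}=\mathbf P(E)$, where
$$
E=\{T\le n\}\ \text{ if } s>s_c,\qquad E=\{T>n\}\ \text{ if } s<s_c .
$$

### Step 2. The constants

For $a>a_*:=1-e^{-cs}$, define the positive functions
$$
r(x)=1-\frac{1-e^{-cx}}{a},\qquad u(x)=ae^{cx}r(x)=1+(a-1)e^{cx}\qquad(0\le x\le s),
$$
and put
$$
m(a)=\int_0^s\frac{dx}{r(x)},\qquad F(a)=\log a-\int_0^s\log u(x)\,dx .
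$$
Both $m$ and $F$ are continuous. The function $m$ is strictly decreasing, and tends to $s<1$ as $a\to\infty$. For $a\ne1$, integrating $1/r=ae^{cx}/u$ gives
$$
m(a)=\frac{a}{c(a-1)}\log\frac{u(s)}{a}, \tag{3}
$$
which tends to $+\infty$ as $a\downarrow a_*$. So $m(a)=1$ has exactly one root $a_s$. Since $m(1)=(e^{cs}-1)/c$, we have $a_s>1$ if $s>s_c$, and $a_s<1$ if $s<s_c$.

By (3), the equation $m(a)=1$ says that $1+(a-1)e^{cs}=b$, which is (1). Every positive solution of (1) exceeds $a_*$, because $b>0$. Thus $a_s$ is the unique solution of (1).

Finally, substitute $u=u(x)$, so that $du=c(u-1)\,dx$. This shows that $F(a_s)$ is the right side of (2).

### Step 3. Divide the failure probabilities by $a$

Fix $a>a_*$. For $0\le j<k$, put
$$
r_j=1-\frac{1-q^j}{a},\qquad u_j=aq^{-j}r_j .
$$
We have $q^j=e^{-cj/n}+O(1/n)$ uniformly in $j<k$, and $k/n\to s$. So for large $n$ the $r_j$ lie in $(0,1]$ and are bounded away from $0$. Observe that
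$$
u_j\,a^{-g}\,\mathbf P(G_j=g)=r_j(1-r_j)^{g-1}.
$$
Therefore $d\mathbf Q=a^{-T}\big(\prod_{j<k}u_j\big)\,d\mathbf P$ defines a probability measure, under which $G_0,\dots,G_{k-1}$ are independent geometric variables with success probabilities $r_j$. For every event $B$,
$$
\boxed{\ \mathbf P(B)=Z\;\mathbf E_{\mathbf Q}\big[a^{T-n}\mathbf 1_B\big],\qquad Z=a^n\prod_{j<k}u_j^{-1}.\ } \tag{4}
$$

By convergence of Riemann sums,
$$
\frac1n\log Z\to F(a),\qquad \frac1n\mathbf E_{\mathbf Q}T=\frac1n\sum_{j<k}\frac1{r_j}\to m(a).
$$
Also $\operatorname{Var}_{\mathbf Q}T\le\sum_{j<k}r_j^{-2}=O(n)$. By Chebyshev's inequality, $T/n\to m(a)$ in $\mathbf Q$-probability.

### Step 4. The two bounds

*Upper bound.* Take $a=a_s$. On $E$, either $a>1$ and $T\le n$, or $a<1$ and $T>n$. In both cases $a^{T-n}\le1$. So (4) gives $\mathbf P(E)\le Z$, and
$$
\limsup_{n\to\infty}\frac1n\log\mathbf P(E)\le F(a_s).
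$$

*Lower bound.* If $s>s_c$, take $a>a_s$, so that $m(a)<1$. If $s<s_c$, take $a\in(a_*,a_s)$, so that $m(a)>1$. Put
$$
\eta=|m(a)-1|>0,\qquad D=\{|T/n-m(a)|<\eta\}.
$$
In both cases $D\subseteq E$, and $|T-n|<2\eta n$ on $D$. So (4) gives
$$
\mathbf P(E)\ge Z\,e^{-2\eta n|\log a|}\,\mathbf Q(D).
$$
Since $\mathbf Q(D)\to1$,
$$
\liminf_{n\to\infty}\frac1n\log\mathbf P(E)\ge F(a)-2\,|m(a)-1|\,|\log a| .
$$
As $a\to a_s$, the right side tends to $F(a_s)$. This proves Theorem 1. ∎

## 3. The optimal trajectory

Keep the notation above, with $a=a_s$. Define
$$
\hat y(x)=r(x)\int_x^s\frac{dt}{r(t)},\qquad 0\le x\le s. \tag{5}
$$
This is the tilted acceptance probability multiplied by the limiting fraction of vertices not yet scanned. Using $m(a)=1$ and integrating as in (3), we get
$$
\hat y(x)=\frac{u(x)}{e^{cx}}\left[\frac1a-\frac{1}{c(a-1)}\log\frac{u(x)}a\right],
$$
which is the function $\hat y_s$ of [6, Theorem 2].

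Call a function $y$ on $[0,s]$ *admissible* if it is absolutely continuous, $y(0)=1$, $y(s)=0$, and $\xi:=-1-y'\ge0$ almost everywhere. The last condition reflects the fact that each step removes at least one vertex. The functional used in [6] is
$$
J(y)=\int_0^s\Big(\xi-cy+\xi\log\frac{cy}{\xi}\Big)\,dx,
$$
where the last term is $0$ when $\xi=0$. For $y=\hat y$, the integrand is the function called $\ell_s$ there.

**Theorem 2.** *Assume the hypotheses of Theorem 1.*

*(i) The function $\hat y$ is the unique admissible maximizer of $J$, and $J(\hat y)=\lim_n\frac1n\log P_{s_n}$.*

*(ii) Let $E$ be the tail event defining $P_{s_n}$. For each $\varepsilon>0$ there is $\delta>0$ such that, for large $n$,*
$$
\mathbf P\left(\sup_{0\le x\le s}\Big|\frac{|A_{\lfloor xn\rfloor}|}{n}-\hat y(x)\Big|>\varepsilon\ \middle|\ E\right)\le e^{-\delta n}.
$$

**Proof of (i).** We use the identities $u'/u=c-c/u$ and $r'/r=-c/u$. By the second, the equation $\xi=cy/u$ is equivalent to $(y/r)'=-1/r$. Its only solution with $y(s)=0$ is $\hat y$. Since $\hat y\ge0$ and $\hat y(0)=m(a)=1$, the function $\hat y$ is admissible.

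Now let $y$ be admissible, so that $y>0$ on $[0,s)$. For $\lambda>0$ and $\xi\ge0$ we have $\xi\log(\lambda/\xi)\le\lambda-\xi$, with equality exactly when $\xi=\lambda$. Taking $\lambda=cy/u$ gives
$$
\xi-cy+\xi\log\frac{cy}{\xi}\ \le\ \xi\log u+\frac{cy}{u}-cy\ =\ -\log u-(y\log u)' .
$$
Integrate, using $y(0)=1$, $y(s)=0$ and $u(0)=a$. The result is $J(y)\le F(a)$. Equality holds exactly when $\xi=cy/u$ almost everywhere, that is, when $y=\hat y$. By Theorem 1, $F(a)$ is the stated limit. ∎

Substituting $\xi=c\hat y/u$ in the integrand also gives the explicit form stated in [6]:
$$
\ell_s=\frac{c\hat y}{u}(1-u+\log u)=\Big[\log\frac ua-\frac{c(a-1)}a\Big]\Big[1-\frac{\log u}{u-1}\Big].
$$

**Proof of (ii).** Fix $j<k$. Call a vertex *$j$-free* if it has no neighbour among $T_1,\dots,T_j$. Then $A_j$ is the set of $j$-free vertices in $(T_j,n]$. Let $N_j$ be the number of $j$-free vertices in $(T_j,T]$. Thus
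$$
N_0=T,\qquad \big||A_j|-N_j\big|\le|T-n|. \tag{6}
$$
Write $N_j=\sum_{l=j}^{k-1}H_l$, where $H_l$ counts the $j$-free vertices in $(T_l,T_{l+1}]$. Put $H_l=0$ for $l<j$.

Under $\mathbf P$ the pairs $(G_l,H_l)$, $l<k$, are independent, because each gap examines fresh edges. A gap with $l\ge j$ contains one accepted vertex, which is $j$-free, and $G_l-1$ rejected vertices (none if $l=0$). Given $G_l$, each rejected vertex is $j$-free with probability
$$
\frac{q^j-q^l}{1-q^l}=\frac{r_j-r_l}{1-r_l}.
$$
The density of $\mathbf Q$ is a product of functions of the individual $G_l$. So the independence and these conditional probabilities also hold under $\mathbf Q$. Since $\mathbf E_{\mathbf Q}(G_l-1)=(1-r_l)/r_l$, we obtain $\mathbf E_{\mathbf Q}H_l=r_j/r_l$ for $l\ge j$. Hence, by (5), uniformly in $j<k$,
$$
\mathbf E_{\mathbf Q}N_j=r_j\sum_{l=j}^{k-1}\frac1{r_l}=n\,\hat y\big(\min(j/n,s)\big)+o(n). \tag{7}
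$$

We have $0\le H_l\le G_l$, and the $r_l$ are bounded away from $0$. So the $H_l$ have uniformly exponential tails under $\mathbf Q$. By the inequality $e^z\le1+z+z^2e^{|z|}$, there are $C,\theta_0>0$, independent of $j$, $l$ and $n$, such that
$$
\mathbf E_{\mathbf Q}\,e^{\theta(H_l-\mathbf E_{\mathbf Q}H_l)}\le e^{C\theta^2}\qquad(|\theta|\le\theta_0).
$$
Let $B$ be the event that $|N_j-\mathbf E_{\mathbf Q}N_j|>\varepsilon n/4$ for some $j<k$. Fix $0<\theta<\min(\theta_0,\varepsilon/(4C))$. Markov's inequality and a union bound give
$$
\mathbf Q(B)\le 2n\,e^{(C\theta^2-\theta\varepsilon/4)n}\le e^{-2\delta n}
$$
for some $\delta>0$ and all large $n$.

Since $a^{T-n}\le1$ on $E$, identity (4) gives $\mathbf P(B\cap E)\le Z\,\mathbf Q(B)$. By Theorem 1, $\mathbf P(E)=Ze^{o(n)}$. Hence $\mathbf P(B\mid E)\le e^{-\delta n}$ for large $n$.

Suppose that $B$ does not occur. By (6) and (7), we have $|T-n|\le\varepsilon n/4+o(n)$, and
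$$
\Big|\frac{|A_j|}n-\hat y\big(\min(j/n,s)\big)\Big|\le\frac\varepsilon2+o(1)
$$
uniformly in $j<k$. The same bound holds for any $j$ with $k\le j\le sn$, because then $|A_j|\le|T-n|$ and $\hat y(j/n)=o(1)$. As $\hat y$ is uniformly continuous, the supremum in (ii) is at most $\varepsilon$ for large $n$. ∎

## References

1. P. Bermolen, V. Goicoechea, M. Jonckheere and E. Mordecki, *Large deviation principle for the greedy exploration algorithm over Erdős–Rényi graphs*, ALEA Lat. Am. J. Probab. Math. Stat. **19** (2022), 439–456. arXiv:2007.04753.
2. H. Cramér, *Sur un nouveau théorème-limite de la théorie des probabilités*, Actualités Sci. Indust. **736** (1938), 5–23.
3. A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
4. Y. Filmus, *Asymptotic performance of the Grimmett–McDiarmid heuristic*, arXiv:1912.04772 (2019).
5. G. R. Grimmett and C. J. H. McDiarmid, *On colouring random graphs*, Math. Proc. Cambridge Philos. Soc. **77** (1975), 313–324.
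6. B. Kolesnik, *Large deviations of the greedy independent set algorithm on sparse random graphs*, arXiv:2011.04613 (2020).
7. B. Pittel, *On the probable behaviour of some algorithms for finding the stability number of a graph*, Math. Proc. Cambridge Philos. Soc. **92** (1982), 511–526.
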